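\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\TV}[1]{\left\lVert #1\right\rVert_{\textup{TV}}}
\newcommand{\Ber}{\textup{Ber}}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title[Optimal product approximations for the open ASEP]{Optimal product approximations for the stationary open ASEP, from strong to weak asymmetry}
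\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine on which subintervals the stationary distribution of the asymmetric simple exclusion process with open boundaries is close in total variation to a Bernoulli product measure. Our conditions are necessary and sufficient. They cover the whole phase diagram of the five parameter model and every bias $q=q(N)$ with $1-q\gg N^{-1}\log N$. In the maximal current phase, we find the admissible length of an interval at every location. In the high and low density phase, we locate the transition, with its constant, at a distance of order $(1-q)^{-1}\log\frac1{1-q}$ from the boundary. This disproves a conjecture of Nestoridi and Schmid and establishes its corrected form.
\end{abstract}
\maketitle

\section{Introduction}

The open ASEP describes particles on a segment of length $N$ which jump to the right at rate $1$ and to the left at rate $q<1$, never share a site, and are exchanged with a reservoir at each end. It has been known since the work of Liggett \cite{Lig} that, off the coexistence line, its stationary distribution looks like a Bernoulli product measure on bounded intervals in the bulk. Nestoridi and Schmid \cite{NS} asked how long such an interval may be, and how close it may come to the boundary. They gave sufficient conditions for constant $q$ and, in parts of the phase diagram, for the weakly asymmetric process, where $q\to1$. For constant $q$, much finer approximations were recently obtained by Schmid and Yang \cite{SY1,SY2,SY3}.

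In this article, we give an answer which is necessary and sufficient, and uniform in the asymmetry. Off the coexistence line, the only obstruction turns out to be the one-point function: the marginal on an interval is asymptotically a product measure with the bulk density exactly when the density profile is close to this density in $\ell^2$. We then evaluate this condition in every phase.

\subsection{Model and results}

The \textbf{open ASEP} with $q\in[0,1)$, $\alpha,\beta>0$ and $\gamma,\delta\ge0$ is the Markov chain on $\{0,1\}^N$ generated by
\begin{align*}
\mathcal Lf(\eta)&=\sum_{x=1}^{N-1}\big(\eta_x(1-\eta_{x+1})+q\eta_{x+1}(1-\eta_x)\big)\big[f(\eta^{x,x+1})-f(\eta)\big]\\
&\quad+\big(\alpha(1-\eta_1)+\gamma\eta_1\big)\big[f(\eta^1)-f(\eta)\big]+\big(\beta\eta_N+\delta(1-\eta_N)\big)\big[f(\eta^N)-f(\eta)\big].
\end{align*}
Here $\eta^{x,y}$ arises from $\eta$ by exchanging two coordinates, and $\eta^x$ by flipping one. Let $\mu=\mu_N$ be the stationary distribution, $\mu_I$ its marginal on $I=\iv{a,b}:=[a,b]\cap\mathbb Z$, and $m_x=m_x^N:=\mu(\eta_x=1)$ the \textbf{density profile}. We write $\Ber_I(\rho)$ for the product measure of density $\rho$ on $\{0,1\}^I$, and $f\gg g$ if $f/g\to\infty$ as $N\to\infty$.

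Set $\eps:=1-q$. There are unique $u,v\ge0$ and $u',v'\in(-1,0]$ such that
\begin{equation}\label{eq:param}
\alpha=\frac{\eps}{(1+u)(1+u')},\quad\gamma=-uu'\alpha,\quad\beta=\frac{\eps}{(1+v)(1+v')},\quad\delta=-vv'\beta .
\end{equation}
The model of \cite{NS} is the case $\gamma=\delta=0$, and their two boundary parameters are our $u+u'$ and $v+v'$. The \textbf{effective densities} are $\rho_L=1/(1+u)$ and $\rho_R=v/(1+v)$. The \textbf{fan region} is $uv<1$, that is $\rho_L>\rho_R$, and the \textbf{shock region} is $uv>1$. For $uv=1$, we have $\mu=\Ber(\rho_L)$. The bulk density is
\[
\rho_*:=\begin{cases}\rho_L&\text{if }u>\max(1,v)\quad\text{(\textbf{low density phase})},\\
\rho_R&\text{if }v>\max(1,u)\quad\text{(\textbf{high density phase})},\\
\frac12&\text{if }\max(u,v)\le1\quad\text{(\textbf{maximal current phase} and its boundary)}.\end{cases}
\]
The remaining parameters $u=v>1$ form the \textbf{coexistence line}. In all theorems below, $I=\iv{a,b}\subseteq\iv{1,N}$ is an arbitrary sequence of non-empty intervals, and
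\begin{equation}\label{eq:A}
u,v\text{ are fixed, while }q,u',v'\text{ may depend on $N$ in any way such that }\eps N\gg\log N .
\end{equation}
This includes the TASEP, every constant $q$, and the weakly asymmetric scaling
\begin{equation}\label{eq:wasep}
q=\exp(-c_qN^{-\kappa}),\qquad c_q>0,\quad\kappa\in(0,1),
\end{equation}
of \cite{NS}, where the exponent $\kappa$ is called $\varepsilon$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}, and that $(u,v)$ is not on the coexistence line. Then
\[
\lim_{N\to\infty}\TV{\mu_I-\Ber_I(\rho_*)}=0\qquad\Longleftrightarrow\qquad\lim_{N\to\infty}\sum_{x\in I}(m_x-\rho_*)^2=0 .
\]
\end{theorem}

The next two theorems make this criterion explicit. The map $\eta_x\mapsto1-\eta_{N+1-x}$ exchanges $(u,u')$ with $(v,v')$. We call it the \textbf{reflection}, and state only one of any two cases related by it.

\subsubsection{The maximal current phase and its boundary}
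For $\max(u,v)<1$, put $d(x):=\min(x,N+1-x)$, and let $x_0$ be the point where the linearly interpolated profile equals $\frac12$. We show in Proposition \ref{pro:MC} that $x_0=N/2+O(1/\eps)$. For $u=1>v$, put $d(x):=N+1-x$ and $x_0:=1-(\alpha+\gamma)^{-1}$.

\begin{theorem}\label{thm:MC}
Assume \eqref{eq:A} with $u\le1$ and $v<1$. Let $d=\min_{x\in I}d(x)$ and $R=\max_{x\in I}|x-x_0|$. Then $\TV{\mu_I-\Ber_I(\frac12)}\to0$ if and only if
\[
\Gamma:=|I|\,\frac{R^2}{N^2}\Big(\frac1d+\frac1{\eps^2d^2}\Big)\longrightarrow0 .
\]
\end{theorem}

If $\eps\ge cN^{-1/2}$, or if $R$ is of order $N$, the condition reads
\[
|I|\ll\min(d,\eps^2d^2).
\]
For $\max(u,v)<1$ and the scaling \eqref{eq:wasep}, Theorem 1.5 of \cite{NS} requires $|I|\ll d$ together with either $\kappa<\frac12$ and $d\gg N^{2\kappa}\log^2N$, or $\kappa<\frac13$ and $d\gg N^{3\kappa}\log N$, depending on the boundary rates. By Theorem \ref{thm:MC}, the condition $|I|\ll d$ suffices as soon as $d\ge cN^{2\kappa}$, for all boundary rates. This exponent is optimal, as predicted in \cite{NS}. Shorter intervals are admissible already for $d\gg N^\kappa$, and for every $\kappa<1$. For $\kappa\ge\frac12$, an interval centered at $x_0$ is admissible exactly when $|I|\ll N^{(4-2\kappa)/3}$.

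\subsubsection{The high and low density phase}

\begin{theorem}\label{thm:LD}
Assume \eqref{eq:A} with $u>\max(1,v)$ and $uv\neq1$, and set
\[
\Lambda:=\min\big(|I|,\eps^{-1}\big)\exp\big(-2(1-2\rho_L)\,\eps\,(N-b)\big).
\]
Then $\TV{\mu_I-\Ber_I(\rho_L)}\to0$ if and only if $\Lambda\to0$. If $\Lambda\to\infty$, the distance tends to $1$.
\end{theorem}

Under \eqref{eq:wasep} and for $|I|\ge N^\kappa$, the approximation therefore holds if and only if
\begin{equation}\label{eq:threshold}
N-b-\frac{\kappa}{2c_q(1-2\rho_L)}N^\kappa\log N\gg N^\kappa .
\end{equation}
Conjecture 1.7 of \cite{NS} asserts that $\min(a,N-b)\gg N^\kappa$ is enough. This fails whenever $uv\ne1$: for $I=\iv{N/2,N-N^\kappa\log\log N}$, the distance tends to $1$. The same example shows that the hypothesis of \cite[Theorem 1.6]{NS}, which concerns the shock region, has to be replaced by \eqref{eq:threshold}. The discrepancy originates in the proof of Lemma 6.3 there. It gives the leftmost shocks a bias bounded away from zero, whereas the ratio of their jump rates is $1+O(\eps)$. All numbering refers to the arXiv version of \cite{NS}.

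\subsubsection{The coexistence line}

\begin{theorem}\label{thm:coex}
Assume \eqref{eq:A} with $u=v>1$. If $|I|\ll N$ and $a/N\to t\in[0,1]$, then
\[
\lim_{N\to\infty}\TV{\mu_I-(1-t)\Ber_I(\rho_L)-t\,\Ber_I(\rho_R)}=0 .
\]
For general intervals, $\TV{\mu_I-\Ber_I(\rho_L)}\to0$ if and only if $b\ll N$.
\end{theorem}

\subsection{Related work}

Besides \cite{NS}, the closest results are those of Schmid and Yang. For constant rates, they prove exponentially accurate product approximations in the high and low density phase, in the fan region \cite{SY3} and, under Liggett's condition $u'=v'=-q$, in the shock region \cite{SY1}. They also obtain approximations by random walk excursions and meanders in the maximal current phase and on its boundary \cite{SY3}, and a sharp description of the coexistence line under Liggett's condition \cite{SY2}. Earlier, Yang \cite{Yang} gave total variation bounds near one boundary. The constants in these theorems depend on $q$, so they do not apply when $q\to1$. For constant rates, they give finer information than our theorems in the cases they cover. Our contribution is the exact criterion for all asymmetries.

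We use several known ideas. The matrix product ansatz is due to Derrida, Evans, Hakim and Pasquier \cite{DEHP}. The commutator of its two matrices represents a second class particle \cite{DJLS,Uch}, and Schmid and Yang \cite{SYl} use this to relate a light particle to the gradient of the density profile. Lemma \ref{lem:peel} is a signed form of the bidiagonal representations and shock measures in \cite{ER,MS,Sch}. Expressing the profile through $q$-Hermite polynomials goes back to Sasamoto \cite{Sas}. Lemma \ref{lem:1d} is a discrete inequality in the spirit of Bobkov's one-dimensional Cheeger bounds \cite{Bob}.

\subsection{Main ideas and concepts}

A monotone coupling bounds the distance to a product measure by an $\ell^1$ norm of the profile. This misses the cancellations between sites. We recover them in two steps. First, replacing a pattern $01$ by $10$ changes the stationary weight in the same direction for all configurations. Hence the $L^1$ norms of the discrete gradients of $\mu$ are given exactly by increments of the profile. Second, we prove an $L^1$ Poincar\'e inequality for these gradients on $n$ sites, with a constant of order $\sqrt n$. It then remains to estimate the profile uniformly in $q$. We do so by a double integral in the maximal current phase, and by an exact renewal equation in the low density phase.

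\subsection{Outline of the paper}

Section \ref{sec:alg} collects the exact properties of $\mu$, and Section \ref{sec:poincare} turns them into total variation bounds. Theorems \ref{thm:MC}, \ref{thm:LD} and \ref{thm:coex} are proved in Sections \ref{sec:MC}, \ref{sec:LD} and \ref{sec:coex}. Theorem \ref{thm:main} is trivial for $uv=1$. Up to reflection, its other cases are proved along with Theorems \ref{thm:MC} and \ref{thm:LD}. Unless stated otherwise, the constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $u$ and $v$.

\section{Algebraic structure of the stationary distribution}\label{sec:alg}

\subsection{Monotonicity and the matrix product ansatz}

By \eqref{eq:param} and the basic coupling \cite[Lemma 2.1]{GNS}, the measure $\mu$ is stochastically decreasing in $u$ and increasing in $v$. Comparing with $uv=1$, we see that $\mu$ lies stochastically between $\Ber(\rho_L)$ and $\Ber(\rho_R)$. The stationary \textbf{current} is
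\begin{equation}\label{eq:current}
\eps j_N:=\alpha(1-m_1)-\gamma m_1=m_x-qm_{x+1}-\eps\mu(\eta_x\eta_{x+1}),\qquad1\le x<N .
\end{equation}
With $\chi(\rho):=\rho(1-\rho)$, we have $\alpha(1-\rho_L)-\gamma\rho_L=\eps\chi(\rho_L)$, and thus
\begin{equation}\label{eq:leftcurrent}
\eps\big(j_N-\chi(\rho_L)\big)=(\alpha+\gamma)(\rho_L-m_1).
\end{equation}

We use the matrix product ansatz in the following form \cite{DEHP,ER,BS}. If $\alpha\beta\neq q^k\gamma\delta$ for all integers $k\ge0$, there is a linear functional $\langle\cdot\rangle$ on polynomials in non-commuting variables $\sD,\sE$, subject to
\[
\sD\sE-q\sE\sD=\eps\sC,\qquad\sC:=\sD+\sE,
\]
such that $\langle1\rangle\ne0$ and
\begin{equation}\label{eq:MPA}
\langle(\alpha\sE-\gamma\sD)X\rangle=\eps\langle X\rangle=\langle X(\beta\sD-\delta\sE)\rangle\qquad\text{for all }X.
\end{equation}
Let $X_\eta$ be the word obtained from $\eta$ by writing $\sD$ for $1$ and $\sE$ for $0$. For every functional satisfying \eqref{eq:MPA}, we have $\langle X_\eta\rangle=Z_N\mu_N(\eta)$ with $Z_N=\langle\sC^N\rangle$. It follows that $Z_{N-1}=j_NZ_N$, so that $Z_N\neq0$ for all $N$ if $\langle1\rangle\neq0$. In terms of $\sd=\sD-1$ and $\se=\sE-1$, the relations read
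\begin{equation}\label{eq:osc}
\sd\se-q\se\sd=\eps,\qquad\langle(\se+uu'\sd-u-u')X\rangle=0,\qquad\langle X(\sd+vv'\se-v-v')\rangle=0 .
\end{equation}
Since $\mu_N$ is continuous in the rates, we may assume in the proofs of this section that all rates are positive and that the functional exists.

\subsection{The sign of the discrete gradients}

Write $\mu'_n$ for the stationary distribution on $n$ sites with $u$ replaced by $qu$. Using concatenation of configurations, define
\[
G_0(\zeta):=\rho_L\mu(0\zeta)-(1-\rho_L)\mu(1\zeta),\qquad G_x(\xi,\zeta):=\mu(\xi10\zeta)-\mu(\xi01\zeta),
\]
where $1\le x<N$ and $\xi$ has length $x-1$. The total masses are $\rho_L-m_1$ and $m_x-m_{x+1}$.

\begin{lemma}\label{lem:sign}
We have $G_0=(\rho_L-m_1)\mu'_{N-1}$. All values of $G_0,\dots,G_{N-1}$ are non-negative in the fan region and non-positive in the shock region.
\end{lemma}

\begin{proof}
Put $\langle X\rangle':=\langle(1-u\sd)X\rangle$. Since $(1-u\sd)\se=\se(1-qu\sd)-u\eps$, the left relation in \eqref{eq:osc} gives
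\begin{align*}
\langle(\se+quu'\sd)X\rangle'&=\big\langle\big((u+u'-uu'\sd)(1-qu\sd)-u\eps+quu'\sd(1-u\sd)\big)X\big\rangle\\
&=(qu+u')\langle X\rangle' .
\end{align*}
Hence $\langle\cdot\rangle'$ satisfies \eqref{eq:osc} with $qu$ in place of $u$. The left relations of the two functionals yield
\begin{equation}\label{eq:flipalg}
\langle(\sE-u\sD)X\rangle=(1+u')\langle X\rangle',\qquad\langle(\sE-u'\sD)X\rangle'=(1+qu)\langle(1-u'\sd)X\rangle' .
\end{equation}
By the first identity, $G_0$ is a multiple of $\mu'_{N-1}$. Its sign is as claimed because $m_1$ lies between $\rho_L$ and $\rho_R$.

Let $\sA:=\sD\sE-\sE\sD=\eps(1-\se\sd)$. Then $\langle\sA X\rangle=\eps\langle(1-u\sd)(1-u'\sd)X\rangle$. By \eqref{eq:flipalg}, $G_1(\zeta)$ is a positive multiple of $G_0(0\zeta)+|u'|G_0(1\zeta)$, and so it has the claimed sign.

Finally, $\sd\sA=q\sA\sd$ and $\sA\se=q\se\sA$, which means $\sD\sA-q\sA\sD=\sA\sE-q\sE\sA=\eps\sA$. Consider the Markov chain on words $X_1\cdots X_n$ in $\sD,\sA,\sE$ of length $n=N-1$ with exactly one $\sA$. Neighboring pairs $\sD\sE$, $\sD\sA$, $\sA\sE$ are exchanged at rate $1$, and back at rate $q$. The reservoirs act on $\sD$ and $\sE$ as before and ignore $\sA$. Set $h(\sD)=1$, $h(\sA)=0$, $h(\sE)=-1$ and
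\[
s_i=\eps h(X_i)\langle X_1\cdots X_{i-1}X_{i+1}\cdots X_n\rangle .
\]
For the weights $\langle X_1\cdots X_n\rangle$, the net flow into a word is $s_1$ at the left boundary, $s_{i+1}-s_i$ at the $i$-th edge, and $-s_n$ at the right boundary. These terms sum to zero. As the chain is irreducible, the weights are all positive, all negative, or all zero. They are the values of $Z_NG_x$ for $1\le x<N$, so every $G_x$ has the sign of $G_1$.
\end{proof}

In particular, the profile is monotone. Let $y<x$, and let $\zeta$ range over the configurations on a set of sites to the right of $x$. Summing marginals of the $G_z$ with $z<x$, we see that both differences below have the sign of $\rho_R-\rho_L$ for every $\zeta$. Hence
\begin{equation}\label{eq:flip}
\begin{split}
\sum_\zeta|\mu(\eta_x=1,\zeta)-\rho_L\mu(\zeta)|&=|m_x-\rho_L|,\\
\sum_\zeta|\mu(\eta_x=1,\zeta)-\mu(\eta_y=1,\zeta)|&=|m_x-m_y| .
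\end{split}
\end{equation}

\subsection{Comparing segments of different lengths}

\begin{lemma}\label{lem:peel}
Let $u>0$ and $p_N:=1-j_N/\chi(\rho_L)$. Then $p_N\le0$ in the fan region, $p_N\ge0$ in the shock region, and
\begin{equation}\label{eq:peel}
\mu_N=(1-p_N)\,\Ber(\rho_L)\otimes\mu_{N-1}+p_N\,\Ber\Big(\frac{\alpha}{\alpha+\gamma}\Big)\otimes\mu'_{N-1},
\end{equation}
where the first factors refer to site $1$. For all parameters, $|m^N_{N+1-r}-\rho_L|$ and $|m_r^N-\rho_R|$ are non-decreasing in $N\ge r$.
\end{lemma}

\begin{proof}
The sign of $p_N$ follows from \eqref{eq:leftcurrent}. Since $\chi(\rho_L)\ne0$, a signed measure $\nu$ is determined by the two functions $\alpha\nu(0\zeta)-\gamma\nu(1\zeta)$ and $\rho_L\nu(0\zeta)-(1-\rho_L)\nu(1\zeta)$. By \eqref{eq:MPA}, Lemma \ref{lem:sign} and \eqref{eq:leftcurrent}, they equal $\eps j_N\mu_{N-1}(\zeta)$ and $(\rho_L-m_1)\mu'_{N-1}(\zeta)$ for both sides of \eqref{eq:peel}.

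The law of the last $N-1$ sites is therefore $\mu_{N-1}+p_N(\mu'_{N-1}-\mu_{N-1})$, and $\mu'_{N-1}$ dominates $\mu_{N-1}$. This gives the first monotonicity statement, and the reflection gives the second.
\end{proof}

\begin{lemma}\label{lem:expand}
For every $r\ge1$, there are $a_0(r),\dots,a_r(r)\ge0$, depending only on $q,\beta,\delta$, such that for all $N\ge r$ and all functions $F$ of the first $N-r$ sites,
\begin{equation}\label{eq:expand}
\mu_N(F\,\eta_{N+1-r})=\sum_{k=0}^ra_k(r)\,j_Nj_{N-1}\cdots j_{N-k+1}\,\mu_{N-k}(F).
\end{equation}
\end{lemma}

\begin{proof}
Write $X\equiv X'$ if $\langle YX\rangle=\langle YX'\rangle$ for all $Y$. We show by induction on $r$ that every word of length $r$ in $\sC,\sD$ is equivalent to a non-negative combination of $1,\sC,\dots,\sC^r$. For the word $\sD\sC^{r-1}$, this gives \eqref{eq:expand}.

In a word $X\ne\sC^r$, rewrite the rightmost $\sD$ by
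\[
\sD\sC=q\,\sC\sD+\eps\,\sD\sD+\eps\,\sC,\qquad\text{or by}\qquad\sD\equiv\frac{\delta\sC+\eps}{\beta+\delta}\quad\text{if it is the last letter.}
\]
We get $X\equiv\sum_{X'}Q(X,X')X'+U(X)$. Here $Q$ is a substochastic matrix on the words of length $r$ other than $\sC^r$, and $U(X)$ is a non-negative combination of $\sC^r$ and shorter words. The first rule advances the position of the rightmost $\sD$, and the second rule loses mass. So all row sums of $Q^r$ are less than $1$. Applying the non-negative matrix $(1-Q)^{-1}$ completes the induction. The coefficients obtained are continuous functions of $q,\beta,\delta$.
\end{proof}

\begin{corollary}\label{cor:neg}
In the fan region, $\Cov_\mu(\eta_x,\eta_y)\le0$ for all $x<y$.
\end{corollary}

\begin{proof}
Use \eqref{eq:expand} with $N+1-r=y$. By Lemma \ref{lem:peel}, all currents are non-negative and $m_x^{N-k}\le m_x^N$. Now compare $F=\eta_x$ with $F=1$.
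\end{proof}

\section{From the density profile to approximation by a product measure}\label{sec:poincare}

In this section, constants depend only on the density $\rho\in(0,1)$ of the reference measure.

\subsection{An $L^1$ Poincar\'e inequality}

Equip $\{0,1\}^n$ with $\Ber(\rho)$ and write $\|f\|=\E|f|$. Let $f^{x,y}(\eta)=f(\eta^{x,y})$, and let $\partial_yf$ be the difference of the values of $f$ at $\eta_y=1$ and $\eta_y=0$.

\begin{proposition}\label{pro:poincare}
For all $n$ and all $f\colon\{0,1\}^n\to\mathbb R$,
\[
\|f-\E f\|\le C\sqrt n\,\cD,\qquad\text{where}\quad\cD:=\|\partial_1f\|+\sum_{x=1}^{n-1}\|f-f^{x,x+1}\| .
\]
\end{proposition}

The proof applies the following inequality on all dyadic scales between $\sqrt n$ and $n$.

\begin{lemma}\label{lem:1d}
Let $K$ be a bounded integer-valued random variable, and $M=\E|K-\E K|$. Then for all functions $F$,
\[
\E\big[(|K-\E K|+M)\,|F(K)-\E F(K)|\big]\le7\sum_i\Cov(K,\mathbf 1_{K>i})\,|F(i+1)-F(i)| .
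\]
\end{lemma}

\begin{proof}
By the triangle inequality, it suffices to treat $F=\mathbf 1_{K>i}$. Passing to $-K$ and $1-F$ if necessary, we may assume $i+1>\E K$. Let $p=\P(K>i)$. The covariance equals $\E[|K-\E K|F]$. It is at least $pM/2$, because $\E[K-\E K\mid K>i]\ge\E(K-\E K)_+$. As $|F-p|\le F+p$, the left-hand side exceeds the covariance by at most $3pM$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:poincare}]
Adding dummy coordinates on the left does not increase $\cD$, so let $n$ be a power of $4$. For an interval $B$, let $\cD_B$ be the sum of $\|f-f^{x,x+1}\|$ over the edges in $B$, and let $K_B=\sum_{x\in B}\eta_x$. A transposition in $B$ is a product of adjacent ones which uses each edge at most twice. Hence
\begin{equation}\label{eq:moves}
\|f-f^{y,z}\|\le2\cD_B\quad(y,z\in B),\qquad\|\partial_yf\|=\|\partial_1(f^{1,y})\|\le C\cD .
\end{equation}
Let $S_B$ be the average over all permutations of $B$, and let $E_B$ integrate out the coordinates in $B$. These operators are contractions, and they commute for disjoint intervals. Each permutation of $B$ is a product of at most $|B|$ transpositions, so
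\begin{equation}\label{eq:crude}
\|f-S_Bf\|\le2|B|\cD_B .
\end{equation}

Let $|B|=k$. Apply Lemma \ref{lem:1d} to $K_B$ and $F=S_Bf$, with the other coordinates frozen, and then integrate these. We have $M\ge c\sqrt k$, and the sum on the right-hand side becomes $\chi(\rho)\sum_{y\in B}\|\partial_yF\|\le Ck\cD$. Put $\vartheta=\frac12\min(\rho,1-\rho)$ and $\mathcal A_B=\{|K_B-\rho|B||>\vartheta|B|\}$. We obtain
\begin{equation}\label{eq:binomial}
\|(S_B-E_B)f\|\le C\sqrt k\,\cD,\qquad\|\mathbf 1_{\mathcal A_B}(S_B-E_B)f\|\le C\cD .
\end{equation}

Next, let $B$ consist of two halves $B_1,B_2$ of length $k$, and put $F=S_{B_1}S_{B_2}f$. We claim that
\begin{equation}\label{eq:merge}
\|F-S_Bf\|\le C\sqrt k\,\cD_B+C\cD .
\end{equation}
Condition on $K_B$ and the coordinates outside $B$. Then $K_{B_1}$ is hypergeometric, $F$ is a function of $K_{B_1}$, and its conditional mean is $S_Bf$. Since $K_{B_1}-K_B/2=\frac1{2k}\sum_{y\in B_1,z\in B_2}(\eta_y-\eta_z)$, exchangeability gives, under the conditional law,
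\[
\Cov(K_{B_1},\mathbf 1_{K_{B_1}>i})=\frac1{2k}\sum_{y\in B_1,z\in B_2}\P(\eta_y=1,\eta_z=0,K_{B_1}=i+1).
\]
Outside $\mathcal A_B$, the ratio $K_B/2k$ is bounded away from $0$ and $1$, so the hypergeometric law has $M\ge c\sqrt k$. Lemma \ref{lem:1d} and \eqref{eq:moves} yield
\[
\|\mathbf 1_{\mathcal A_B^c}(F-S_Bf)\|\le Ck^{-3/2}\sum_{y\in B_1,z\in B_2}\|F-F^{y,z}\|\le C\sqrt k\,\cD_B .
\]
On the complement, we use $\|\mathbf 1_{\mathcal A_B}(F-S_Bf)\|\le2\|\mathbf 1_{\mathcal A_B}(F-E_Bf)\|$ and $\mathcal A_B\subseteq\mathcal A_{B_1}\cup\mathcal A_{B_2}$. Write
\[
F-E_Bf=S_{B_2}(S_{B_1}-E_{B_1})f+E_{B_1}(S_{B_2}-E_{B_2})f .
\]
The second term is independent of $\mathcal A_{B_1}$. By \eqref{eq:binomial} and Chebyshev's inequality, the event $\mathcal A_{B_1}$ contributes at most $C\cD+C\P(\mathcal A_{B_1})\sqrt k\,\cD\le C\cD$. The same holds for $\mathcal A_{B_2}$, and \eqref{eq:merge} follows.

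Finally, let $T_k$ be the product of the $S_B$ over the $n/k$ dyadic intervals of length $k$. By \eqref{eq:crude} and \eqref{eq:binomial}, both $\|f-T_{\sqrt n}f\|$ and $\|T_nf-\E f\|$ are at most $C\sqrt n\,\cD$. By \eqref{eq:merge}, we have $\|T_kf-T_{2k}f\|\le C(\sqrt k+n/k)\cD$. Summing over the powers of two with $\sqrt n\le k<n$ finishes the proof.
\end{proof}

\subsection{Bounds on the total variation distance}

The following bounds hold for all $N$ and all rates.

\begin{proposition}\label{pro:upper}
Let $I=\iv{a,b}$ and $\rho\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\rho_L=\rho$, then for every partition of $I$ into intervals $B_1,\dots,B_k$,
\[
\TV{\mu_I-\Ber_I(\rho)}\le C\sum_{i=1}^k\sqrt{|B_i|}\,\max_{x\in B_i}|m_x-\rho| .
\]
\item[(ii)] In the fan region, for every integer $1\le\ell<a$,
\[
\TV{\mu_I-\Ber_I(\rho)}\le C\sqrt{|I|}\Big(\max_{a-\ell\le x\le b}|m_x-\rho|+\ell^{-1/2}\Big).
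\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be the density of $\mu_{\iv{y,b}}$ with respect to $\Ber(\rho)$. By Lemma \ref{lem:sign}, for $y\le x<b$,
\begin{equation}\label{eq:grad}
\|f-f^{x,x+1}\|=2|m_x-m_{x+1}|,\qquad\|\partial_yf\|=\frac1{\chi(\rho)}\sum_\zeta|\mu(\eta_y=1,\zeta)-\rho\mu(\zeta)|,
\end{equation}
where $\zeta$ runs over the configurations on $\iv{y+1,b}$.

For (i), order the intervals from left to right, and let $f_i$ be the density on $B_i\cup\dots\cup B_k$, with $f_{k+1}=1$. Then $f_{i+1}=E_{B_i}f_i$. Apply Proposition \ref{pro:poincare} in the coordinates of $B_i$ and integrate the others. By \eqref{eq:grad}, \eqref{eq:flip} and the monotonicity of the profile, $\|f_i-f_{i+1}\|\le C\sqrt{|B_i|}\max_{B_i}|m_x-\rho|$.

For (ii), let $\bar\eta$ be the empirical density on $\iv{a-\ell,a-1}$. Averaging the second identity in \eqref{eq:flip} over this interval gives
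\[
\sum_\zeta|\mu(\eta_a=1,\zeta)-\rho\mu(\zeta)|\le|m_a-m_{a-\ell}|+\mu(|\bar\eta-\rho|).
\]
By Corollary \ref{cor:neg}, the variance of $\bar\eta$ is at most $1/(4\ell)$. Now use \eqref{eq:grad} and Proposition \ref{pro:poincare}.
\end{proof}

For lower bounds, we use a standard inequality. If the means of a function $S$ under $\nu$ and $\nu'$ differ by $h>0$, and both variances are at most $\sigma^2$, then
\begin{equation}\label{eq:lower}
\TV{\nu-\nu'}\ge\frac{h^2}{h^2+4\sigma^2}.
\end{equation}
Indeed, after centering $S$ at the midpoint of the two means, the Cauchy--Schwarz inequality gives $h^2\le2\TV{\nu-\nu'}(2\sigma^2+h^2/2)$.

\section{Approximation in the maximal current phase}\label{sec:MC}

Throughout this section, $u\le1$, $v<1$, and $N$ is large. Of \eqref{eq:A}, we only need $\eps N\to\infty$. Set
\[
\psi(y):=\frac1{\sqrt y}+\frac1{\eps y},\qquad L:=\lceil K/\eps\rceil,
\]
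where $K=K(u,v)$ is a large constant. Our goal is the following estimate.

\begin{proposition}\label{pro:MC}
If $u<1$, then $x_0=N/2+O(1/\eps)$. In both cases $u<1$ and $u=1$, all sites with $d(x)>L$ satisfy
\[
\frac{|x-x_0|}N\psi(d(x))\lesssim\Big|m_x-\frac12\Big|\lesssim\frac{|x-x_0|}N\psi(d(x))+\frac{\sqrt x}N\mathbf 1_{u=1}.
\]
\end{proposition}

\subsection{An integral formula for the profile}

We recall some classical facts; see \cite[Section 13.1]{Ism}. Let $(z)_n=\prod_{k=0}^{n-1}(1-zq^k)$, where several arguments stand for a product. Define the Rogers--Szeg\H{o} polynomials $h_n=h_n(y,z)$ by $h_0=1$ and $h_{n+1}=(y+z)h_n-(1-q^n)yz\,h_{n-1}$. For $|y|,|z|<1$, the $q$-Mehler formula states that
\begin{equation}\label{eq:mehler}
\sum_{n\ge0}\frac{h_n(y,z)\,h_n(e^{i\theta},e^{-i\theta})}{(q)_n}=\frac{(yz)_\infty}{(ye^{i\theta},ye^{-i\theta},ze^{i\theta},ze^{-i\theta})_\infty}.
\end{equation}
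The normalized $q$-Hermite polynomials $\varphi_n(\theta)=h_n(e^{i\theta},e^{-i\theta})/\sqrt{(q)_n}$ form an orthonormal basis for the weight $\frac{(q)_\infty}{2\pi}|(e^{2i\theta})_\infty|^2$ on $[0,\pi]$. This weight equals
\[
\frac2\pi(q)_\infty^3\sin^2\theta\;t(2\theta),\qquad\text{where}\quad t(\theta):=\frac{|(qe^{i\theta})_\infty|^2}{(q)_\infty^2}.
\]

Let $\se\varphi_n=\sqrt{1-q^{n+1}}\varphi_{n+1}$ and $\sd=\se^*$. Then $\sd\se-q\se\sd=\eps$ and $\sA\varphi_n=\eps q^n\varphi_n$, while $\sC$ is multiplication by $\lambda(\theta)=4\cos^2(\theta/2)$. For $u<1$, put
\[
W(\theta)=|(ue^{i\theta},u'e^{i\theta})_\infty|^{-2},\qquad V(\theta)=|(ve^{i\theta},v'e^{i\theta})_\infty|^{-2}.
\]
By \eqref{eq:mehler} and the recursion for $h_n$, the scalar product $\langle X\rangle=(W,XV)$ satisfies \eqref{eq:osc}. Let $\E_n$ be the expectation for the probability density on $[0,\pi]$ proportional to $\sin^2\theta\,t(2\theta)WV\lambda^n$. Then
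\begin{equation}\label{eq:jn}
j_n=\E_n[1/\lambda]=\tfrac14+\tfrac14\E_n[\tan^2(\theta/2)] .
\end{equation}
Taking $(y,z)=(qe^{i\phi},qe^{-i\phi})$ in \eqref{eq:mehler}, we see that $\sA$ has the kernel $\big((q)_\infty^3t(\phi+\theta)t(\phi-\theta)\big)^{-1}$. Thus $m_x-m_{x+1}=\langle\sC^{x-1}\sA\sC^{N-x-1}\rangle/Z_N$ is a double integral. Splitting it according to which angle is larger, we get
\begin{equation}\label{eq:double}
m_x-m_{x+1}=\frac2\pi\,j_Nj_{N-1}\,\E_{N-2}\big[H^W_x(\theta)+H^V_{N-x}(\theta)\big],
\end{equation}
where
\[
H^W_y(\theta):=\int_\theta^\pi\frac{\sin^2\phi\;t(2\phi)}{t(\phi+\theta)t(\phi-\theta)}\cdot\frac{W(\phi)\lambda(\phi)^{y-1}}{W(\theta)\lambda(\theta)^{y-1}}\,\textup d\phi,
\]
and likewise for $V$. Since $\sin^2\theta\le|1-ue^{i\theta}|^2$, dominated convergence extends \eqref{eq:jn} and \eqref{eq:double} to $u=1$.

\subsection{Estimates uniformly in the asymmetry}

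Let $\tau=\min(1,\log(1/q))$, so that $\eps\le\tau\le2\eps$. We claim that
\begin{equation}\label{eq:theta}
t(\theta)\asymp\frac{\exp\big((\pi\theta-\theta^2/2)/\tau\big)}{1+\sin(\theta/2)/\tau},\qquad0\le\theta\le2\pi .
\end{equation}
For $q\le1/e$, both sides are of order one. Otherwise, Jacobi's imaginary transformation of the theta function $\vartheta_1$ gives, with $\tilde q=e^{-4\pi^2/\tau}$,
\[
t(\theta)=\frac{\tau\sinh(\pi\theta/\tau)}{2\pi\sin(\theta/2)}\,e^{-\theta^2/(2\tau)}\prod_{k\ge1}\frac{(1-\tilde q^ke^{2\pi\theta/\tau})(1-\tilde q^ke^{-2\pi\theta/\tau})}{(1-\tilde q^k)^2}.
\]
The product is of order one for $\theta\le\pi$. This proves \eqref{eq:theta}, as both of its sides are symmetric about $\pi$.

Next, $|1-se^{i\theta}|^2\ge(1-s)^2\cos^2(\theta/2)$ for real $s<1$. So the logarithmic derivative of $|1-se^{i\theta}|^2$ is at most $4|s|(1-s)^{-2}\tan(\theta/2)$ in absolute value. Summing over the factors, we obtain for $u<1$
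\begin{equation}\label{eq:logder}
|(\log W)'|+|(\log V)'|\le C\eps^{-1}\tan(\theta/2),\qquad(\log\lambda)'=-\tan(\theta/2).
\end{equation}
For $u=1$, the function $W$ is a constant multiple of a function obeying \eqref{eq:logder}, times
\begin{equation}\label{eq:extra}
\frac1{\sin^2(\theta/2)\,t(\theta)}\asymp\frac{1+\theta/\tau}{\theta^2}\exp\big(-(\pi\theta-\theta^2/2)/\tau\big).
\end{equation}

\begin{lemma}\label{lem:laplace}
For $N-2\le n\le N$, we have $\E_n[\tan^2(\theta/2)]\asymp\psi(N)^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}--\eqref{eq:extra}, the density is comparable to a constant multiple of $A(\theta)e^{\sigma\theta/\tau-F(\theta)}$, where $F'(\theta)/\tan(\theta/2)\in[n/2,2n]$. For $u<1$, we have $\sigma=2\pi$ and $A=\sin^2\theta/(\tau+\sin\theta)$. For $u=1$, we have $\sigma=\pi$, and $A$ carries the additional factor $(\tau+\theta)/\theta^2$. In both cases, $A(\phi)\lesssim(\phi/\theta)^2A(\theta)$ for $\theta\le\min(\phi,1)$, and $A(\phi)\gtrsim A(\theta)$ for $\theta\le\phi\le1$.

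Write $\psi=\psi(N)$, which tends to $0$. For a large constant $M$ and $\theta\ge M\psi$, the exponent has derivative at most $-\frac n4\tan(\theta/2)$. Let $\theta_0=2M\psi$. Comparing with the interval $[M\psi,\theta_0]$, the density at $\theta_0$ is $O(1/\psi)$. For $\theta\ge\theta_0$, it is therefore at most
\[
C\psi^{-3}\theta^2\Big(\frac{\cos(\theta/2)}{\cos(\theta_0/2)}\Big)^{n/2}.
\]
The ratio of cosines is at most $e^{-(\theta^2-\theta_0^2)/8}$, and $N\psi^2\ge1$. Integrating against $\tan^2(\theta/2)$ gives the upper bound.

For the lower bound, consider $[0,c\psi]$ with $c$ small. There the exponent is increasing if $\eps^2N\le1$, and it decreases by at most a constant otherwise. Hence $[c\psi/2,c\psi]$ carries at least a constant times the mass of $[0,c\psi/2]$, and so $\theta\ge c\psi/2$ with probability bounded from below.
\end{proof}

\begin{lemma}\label{lem:gradient}
For $L\le x\le N-L$,
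\[
\frac{\psi(d(x))}{d(x)}\lesssim m_x-m_{x+1}\lesssim\frac{\psi(d(x))}{d(x)}+\frac{\mathbf 1_{u=1}}{N\sqrt x}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:theta} and the monotonicity of $s\mapsto s^2/(\tau+s)$, we have for $0\le\theta\le\phi\le\pi$
\[
\frac{\sin^2\phi\;t(2\phi)}{t(\phi+\theta)t(\phi-\theta)}\lesssim\phi^2\Big(1+\frac{\phi-\theta}\tau\Big)e^{-(\phi^2-\theta^2)/\tau},
\]
and the reverse inequality holds for $\phi\le\pi/2$. Let $y\ge L$. By \eqref{eq:logder} and since $K$ is large, the integrand of $H^V_y$ is at most $C\phi^2(1+(\phi-\theta)/\tau)e^{-y(\phi^2-\theta^2)/8}$. For $\phi\le\pi/2$, it is at least $c\phi^2(1+(\phi-\theta)/\tau)e^{-y(\phi^2-\theta^2)}$. Substitute $s=\phi^2-\theta^2$, and note that $\sqrt s\le\phi\le\theta+\sqrt s$ and $s/2\le\phi(\phi-\theta)\le s$. This gives
\[
\frac{\psi(y)}y\mathbf 1_{\theta\le1}\lesssim H^V_y(\theta)\lesssim\frac{\psi(y)+\theta}y .
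\]
As $\psi(N)\le\psi(y)$, Lemma \ref{lem:laplace} yields $\E_{N-2}[H_y^V]\asymp\psi(y)/y$. For $u<1$, the same holds for $H^W_y$.

For $u=1$, we include the factor \eqref{eq:extra} and substitute $s=\phi-\theta$ to get
\[
H^W_x(\theta)\lesssim\theta^2\int_0^\infty(1+s/\tau)^2e^{-\pi s/\tau-cxs^2}\,\textup ds\lesssim\theta^2\min(\eps,x^{-1/2}).
\]
Hence $\E_{N-2}[H_x^W]\lesssim(N\sqrt x)^{-1}+(\eps N^2)^{-1}$, and the last term is at most $\psi(N)/N$. We conclude by \eqref{eq:double}, because $j_N,j_{N-1}\to\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:MC}]
First let $u<1$. We mark by a tilde the system in which $(u,u')$ is replaced by $(v,v')$. It is invariant under the reflection, so its profile is at least $\frac12$ on the left half of the segment. By \eqref{eq:logder}, the function $V\lambda^L/W$ is decreasing. It is proportional to the density of the law $\tilde\E_{n+L}$ with respect to $\E_n$, so \eqref{eq:jn} gives $j_n\ge\tilde j_{n+L}>0$ for all $n\ge1$. Lemma \ref{lem:expand} with $F=1$ now shows that $m_x^N\ge\tilde m^{N+L}_{x+L}\ge\frac12$ for $x\le(N+1-L)/2$. By reflection, $m_x\le\frac12$ for $x\ge(N+1+L)/2$. Thus $x_0$ exists and equals $N/2+O(L)$. It is unique by Lemma \ref{lem:gradient}.

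We sum the bounds of Lemma \ref{lem:gradient} between $x$ and $x_0$. The sum is of order $|x-x_0|\psi(N)/N$ if $d(x)\ge N/4$, and of order $\psi(d(x))$ otherwise. This is the claim.

Now let $u=1$, and put $D_x=\frac12-m_x$ and $J=\eps(j_N-\frac14)$. Then $D_x$ is non-negative and non-decreasing, and $J\asymp\eps\psi(N)^2$ by Lemma \ref{lem:laplace}. By \eqref{eq:leftcurrent} and \eqref{eq:current},
\[
D_1=\frac J{\alpha+\gamma},\qquad\frac{1+q}2(D_{x+1}-D_x)=J+\eps\mu\big((\eta_x-\tfrac12)(\eta_{x+1}-\tfrac12)\big).
\]
By \eqref{eq:flip}, the last term is at most $\eps D_x/2$ in absolute value. For $x\le2L$, it follows that $D_x\asymp(x-x_0)J$: the upper bound is Gronwall's inequality, and the lower bound follows by summation and monotonicity. Since $\alpha+\gamma\ge\eps/2$ and $\psi(N)/N\lesssim J\lesssim(\psi(N)+\eps)/N$, this proves the claim for $x\le2L$. For $x>2L$, we add the bounds of Lemma \ref{lem:gradient} and use $\sum_{y=L}^{x-1}\psi(d(y))/d(y)\asymp x\psi(d(x))/N$.
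\end{proof}

\subsection{From the profile to the approximation criterion}

\begin{proof}[Proof of Theorem \ref{thm:MC}, and of Theorem \ref{thm:main} for $u\le1$, $v<1$]
Let $\Sigma=\sum_{x\in I}(m_x-\frac12)^2$, and note that $\Gamma\asymp|I|R^2\psi(d)^2/N^2$. We prove three implications.

\emph{If the distance tends to $0$, then $\Sigma\to0$.} Choose $I'\subseteq I$ on which $m_x-\frac12$ has constant sign and which contributes $\Sigma'\ge\Sigma/2$ to the sum. The means of $\sum_{x\in I'}|m_x-\frac12|\eta_x$ under the two measures differ by $\Sigma'$. By Corollary \ref{cor:neg}, both variances are at most $\Sigma'/4$. By \eqref{eq:lower}, the distance is at least $\Sigma/(2+\Sigma)$.

\emph{If $\Sigma\to0$, then $\Gamma\to0$.} We show that $\Sigma\gtrsim\min(\Gamma,1)$. If $d\le L$, then Proposition \ref{pro:MC} and the monotonicity of the profile give $\Sigma\gtrsim\psi(L+1)^2\gtrsim1$. If $d>L$ and $|I|\le d$, then $d(x)\le2d$ on $I$ and $\sum_{x\in I}(x-x_0)^2\gtrsim|I|R^2$, so $\Sigma\gtrsim\Gamma$. If $|I|>d>L$, we apply the previous case to the $d$ sites at the end of $I$ where $d$ is attained. This subinterval contains a site at distance of order $N$ from $x_0$, and hence $\Sigma\gtrsim d\psi(d)^2\ge1$.

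\emph{If $\Gamma\to0$, then the distance tends to $0$.} We have $R\gtrsim N$ if $d\le N/4$, and $R\ge(|I|-1)/2$ always. So $\Gamma\to0$ implies $|I|\ll d$ and $\eps d\to\infty$. For $u=1$, Propositions \ref{pro:upper}(i) and \ref{pro:MC} bound the distance by $C\sqrt\Gamma+C\sqrt{|I|/N}$. For $u<1$, fix an integer $M$ and apply Proposition \ref{pro:upper}(ii) with $\ell=M|I|$. For large $N$, all $x\in\iv{a-\ell,b}$ satisfy $d(x)\ge d/2$ and $|x-x_0|\le(2M+1)R+M$. Therefore, the distance is at most
\[
CM\big(\sqrt\Gamma+N^{-1/2}\big)+CM^{-1/2}.
\]
We let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Approximation in the high and low density phase}\label{sec:LD}

In this section, $u>\max(1,v)$ and $uv\ne1$. We write $\rho=\rho_L$, so that $\rho<\frac12$ and $\rho+\rho_R<1$. The fan and the shock region are treated together.

\subsection{A renewal equation on the half-line}

We first keep all rates fixed and let the length $n$ of the segment tend to infinity. Then $j_n\to\chi(\rho)$, by the following version of Liggett's argument \cite{Lig}. Fix $\ell$. There is an interval of $\ell$ sites over which the profile varies by $O(\ell/n)$. By Lemma \ref{lem:sign}, the marginal on it is asymptotically exchangeable. So its empirical density $\bar\eta$ satisfies $j_n=\mu_n(\chi(\bar\eta))+O(1/\ell)+o(1)$. By stochastic domination, the expected distance of $\bar\eta$ from the interval between $\rho$ and $\rho_R$ is $O(\ell^{-1/2})$. On this interval, $\chi$ is maximal at $\rho$ in the fan region and minimal at $\rho$ in the shock region. This bounds the limit points of $j_n$ from one side, and the sign of $p_n$ bounds them from the other.

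By Lemma \ref{lem:peel}, the limit $m(r):=\lim_nm^n_{n+1-r}$ exists. The function $\Delta(r):=|m(r)-\rho|$ is non-increasing, and
\begin{equation}\label{eq:finitehalf}
|m^N_{N+1-r}-\rho|\le\Delta(r)\qquad\text{for all }N\ge r .
\end{equation}
Put $w_k(r):=a_k(r)\chi(\rho)^k$. Lemma \ref{lem:expand} gives, for $r'>r$,
\begin{equation}\label{eq:twopoint}
m(r)=\sum_{k=0}^rw_k(r),\qquad\lim_{n\to\infty}\mu_n(\eta_{n+1-r'}\eta_{n+1-r})=\sum_{k=0}^rw_k(r)\,m(r'-k).
\end{equation}
We insert this with $r'=r+1$ into \eqref{eq:current}. Since $m(\cdot)-\rho$ has constant sign, we arrive at
\begin{equation}\label{eq:renewal}
\Delta(r+1)=(q+\eps\rho)\Delta(r)+\eps\sum_{k=0}^rw_k(r)\,\Delta(r+1-k).
\end{equation}

\begin{proposition}\label{pro:LD}
For all $r\ge1$,
\begin{equation}\label{eq:decay}
\Delta(r)\le e^{-c\eps(r-1)}\qquad\text{and}\qquad\big|\log\Delta(r)+(1-2\rho)\eps r\big|\le C(1+\eps^2r).
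\end{equation}
The constant $c$ depends only on $\rho$ and a lower bound for $1-\rho-\rho_R$. Seen from the right end, the measures $\mu_n$ converge to a measure $\mu_\infty$ under which distinct sites have covariance $O(\eps)$. The distance between $\mu_N$ and the marginal of $\mu_\infty$ on its last $N$ sites is at most $C\eps^{-2}e^{-c\eps N}$.
\end{proposition}

\begin{proof}
Let $\tilde\rho$ be the midpoint of $\rho$ and $\min(\frac12,1-\rho_R)$, and set $s_0=\log(\chi(\tilde\rho)/\chi(\rho))>0$. The coefficients $a_k(r)$ do not depend on the left boundary. So \eqref{eq:twopoint} for the left density $\tilde\rho$ gives $\sum_kw_k(r)e^{s_0k}\le1$. By convexity,
\begin{equation}\label{eq:expmoment}
\sum_kw_k(r)e^{sk}\le m(r)+s/s_0\qquad\text{for }0\le s\le s_0 .
\end{equation}
Since $m(r)\le\max(\rho,\rho_R)<1-\rho$, we get for $s=c\eps$ with $c$ small that
\[
(q+\eps\rho)e^s+\eps\sum_kw_k(r)e^{sk}\le1-\eps\big(1-\rho-m(r)\big)+2s+s/s_0\le1 .
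\]
Move the term $k=0$ in \eqref{eq:renewal} to the left-hand side. The first bound in \eqref{eq:decay} then follows by induction on $r$.

The current at the right boundary gives $m(1)=(\eps\chi(\rho)+\delta)/(\beta+\delta)$. Using \eqref{eq:param}, we find
\[
\Delta(1)=|\rho_R-\rho|\,\frac{(1+v)(\rho+|v'|(1-\rho))}{1+v|v'|}\ge\rho\,|\rho_R-\rho| .
\]
Moreover, \eqref{eq:renewal} shows that $\Delta(r+1)\ge(q+\eps\rho)\Delta(r)\ge\rho^\eps\Delta(r)$. If $\eps$ is bounded from below, this proves the second bound in \eqref{eq:decay}, and the covariance bound is trivial. So let $\eps$ be small. For $r'>r$, we have $\Delta(r')\le\Delta(r'-k)\le\rho^{-\eps k}\Delta(r')$, and \eqref{eq:expmoment} yields
\begin{equation}\label{eq:closure}
\sum_kw_k(r)\Delta(r'-k)=\big(m(r)+O(\eps)\big)\Delta(r').
\end{equation}
By \eqref{eq:twopoint}, the limiting covariances are $O(\eps)$. Inserting \eqref{eq:closure} into \eqref{eq:renewal}, we obtain
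\[
\log\frac{\Delta(r+1)}{\Delta(r)}=\log\frac{1-\eps(1-\rho)}{1-\eps m(r)+O(\eps^2)}=-(1-2\rho)\eps+O\big(\eps\Delta(r)+\eps^2\big).
\]
The first bound gives $\sum_r\eps\Delta(r)\le C$, and the second bound follows by summation.

Finally, $\mu_n$ and $\Ber(\rho)$ are stochastically ordered. By \eqref{eq:finitehalf}, their marginals on $\{1,2\}$ have distance at most $2\Delta(n-1)$, so \eqref{eq:current} gives $|p_n|\le C\eps^{-1}\Delta(n-1)$. By \eqref{eq:peel}, the law of the last $n-1$ sites under $\mu_n$ has distance at most $|p_n|$ from $\mu_{n-1}$. Summing over $n>N$ finishes the proof.
\end{proof}

\subsection{From the half-line to the approximation criterion}

\begin{proof}[Proof of Theorem \ref{thm:LD}, and of Theorem \ref{thm:main} in the low density phase]
Let $r=N-b$ and $\ell=\min(|I|,\lceil1/\eps\rceil)$. We use the second bound in \eqref{eq:decay} for $y\le\eps^{-2}$, and the first one together with $\ell\le2\eps y$ for $y>\eps^{-2}$. This gives
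\[
\sqrt\ell\,\Delta(y)\le C\sqrt\ell\,e^{-(1-2\rho)\eps y}+Ce^{-c\eps y/2}\qquad\text{for all }y\ge1 .
\]
Cut $I$ into intervals of length $\ell$, starting from the right, where the last one may be shorter. If there is more than one, then $\eps\ell\ge1$. By Proposition \ref{pro:upper}(i) and \eqref{eq:finitehalf}, both $\TV{\mu_I-\Ber_I(\rho)}$ and $(\sum_{x\in I}(m_x-\rho)^2)^{1/2}$ are at most
\[
C\sum_{0\le i<|I|/\ell}\sqrt\ell\,\Delta(r+1+i\ell)\le C\sqrt\Lambda+Ce^{-c\eps r/2}.
\]
If $\Lambda\to0$, then $\eps r\to\infty$, and the right-hand side tends to $0$.

Conversely, suppose that $\Lambda\ge\Lambda_0>0$ along a subsequence, and allow the constants to depend on $\Lambda_0$. Then $\eps r\le C(1+\log(1/\eps))$, and so $\eps^2(r+\ell)\le C$. By \eqref{eq:decay}, we have $\Delta(y)\asymp\sqrt{\Lambda/\ell}$ for $r<y\le r+\ell$. Consider the number of particles on the corresponding $\ell$ sites of $I$ under $\mu_\infty$. Its mean differs from $\rho\ell$ by at least $c\sqrt{\ell\Lambda}$, and its variance is $O(\ell+\eps\ell^2)=O(\ell)$. By \eqref{eq:A} and Proposition \ref{pro:LD}, replacing $\mu_\infty$ by $\mu_N$ costs at most $N^{-1}$ in total variation for large $N$. With \eqref{eq:lower}, we conclude that
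\[
\TV{\mu_I-\Ber_I(\rho)}\ge\frac\Lambda{\Lambda+C}-\frac1N,\qquad\sum_{x\in I}(m_x-\rho)^2\ge c\Lambda .
\]
This proves the remaining assertions.
\end{proof}

\section{Approximation on the coexistence line}\label{sec:coex}

Let $u=v>1$, so that $\rho_L=1-\rho_R<\frac12$. A superscript $(i)$ refers to the system with $u$ replaced by $q^iu$, whose left density we call $\rho_i$. Let $k\ge1$ be minimal with $q^ku\le1$, and note that $k\le C/\eps$. For $i<k$, the system is in the shock region. Lemma \ref{lem:peel} and its reflection then give $j^{(i)}_n\le\chi(\rho_R)=\chi(\rho_0)$, and therefore
\begin{equation}\label{eq:hazard}
p_n^{(i)}\ge1-\frac{\chi(\rho_0)}{\chi(\rho_i)}\ge c\,i\eps\qquad\text{for }0\le i<k .
\end{equation}
Moreover, $p_n^{(i)}\le1$ for $i<k$ and $n\ge C/\eps$. Indeed, the sign in \eqref{eq:flip} shows that the pattern $10$ has probability at least $\rho_i(1-\rho_R)$ on each edge. On some edge, the profile increases by at most $1/(n-1)$. So \eqref{eq:current} gives $\eps j_n^{(i)}\ge\eps\rho_i(1-\rho_R)-1/(n-1)\ge0$.

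As long as $C/\eps$ sites remain, \eqref{eq:peel} is thus a rule for sampling from left to right. At level $i<k$ with $n$ sites remaining, we pass to level $i+1$ with probability $p^{(i)}_n$. Otherwise, the next site is an independent Bernoulli variable of mean $\rho_i$.

\begin{lemma}\label{lem:width}
Let $w=\lceil M\eps^{-1}\log N\rceil$ with $M$ a large constant. For $N$ large and $2w\le n\le N$, the marginal of $\mu^{(1)}_n$ on $\iv{w+1,n}$ has distance at most $N^{-3}$ from $\Ber(\rho_R)$.
\end{lemma}

\begin{proof}
By \eqref{eq:hazard}, the number of steps from level $1$ to level $k$ is dominated by a sum $T$ of independent geometric variables with parameters $ci\eps$, $1\le i<k$. We have
\[
\E\big[e^{c\eps T/2}\big]\le\prod_{i=1}^{k-1}\Big(1-\frac1{2i}\Big)^{-1}\le k .
\]
So level $k$ is reached within $w/2$ steps, except with probability at most $ke^{-c\eps w/4}$. From then on, the remaining sites follow a stationary distribution with left density $\rho_k\ge\frac12$. It lies in the high density phase and is stochastically ordered with $\Ber(\rho_R)$. The reflections of \eqref{eq:finitehalf} and of the first bound in \eqref{eq:decay} hold uniformly in $\rho_k\ge\frac12$. They bound the distance to $\Ber(\rho_R)$ on $\iv{w+1,n}$ by $C\eps^{-1}e^{-c\eps w/2}$. Now choose $M$ large.
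\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coex}]
By \eqref{eq:A}, we have $w\ll N$. Run the sampling rule for $\mu_N$ on the first $N-2w$ sites. Let $Y$ be the site at which it leaves level $0$, with $Y=\infty$ if there is none. Evaluating the current at the right boundary in \eqref{eq:peel} gives $j_{n+1}=(1-p_{n+1})j_n+p_{n+1}j_n^{(1)}$. By the definition of $p_n$, this says that $(1-p_{n+1})p_n\chi(\rho_L)=p_{n+1}j^{(1)}_n$. Hence, for $y<N-2w$,
\[
\P(Y=y+1)=\P(Y=y)\,\frac{j^{(1)}_{N-y}}{\chi(\rho_L)}=\P(Y=y)\big(1+O(N^{-2})\big),
\]
where the last step uses Lemma \ref{lem:width} and \eqref{eq:current}. So $\P(Y=y)=(1+o(1))\P(Y=1)$ uniformly in $y\le N-2w$. Passing to a subsequence, we may assume that $N\P(Y=1)\to\vartheta\in[0,1]$.

Let $|I|\ll N$ and $a/N\to t<1$. Given $Y>b$, the sites of $I$ have law $\Ber_I(\rho_L)$. Given $Y<a-w$, their law is within $N^{-3}$ of $\Ber_I(\rho_R)$ by Lemma \ref{lem:width}. The remaining event has probability $o(1)$. Thus $\mu_I$ is asymptotically a mixture of these two measures, with weight $\vartheta t$ on the second one.

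Along a further subsequence, the reflected argument gives the weight $1-\vartheta'(1-t)$ for all $t>0$, with some $\vartheta'\in[0,1]$. Comparing the two weights on single sites for all $t\in(0,1)$, we get $\vartheta=\vartheta'=1$. This proves the first statement, and with $t=0$ the sufficiency of $b\ll N$. If $b/N\to t>0$ along a subsequence, then $m_b\to\rho_L+t(\rho_R-\rho_L)\neq\rho_L$, which shows necessity.
\end{proof}

\end{document}
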